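\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\begin{document}

\baselineskip=18pt

\newcommand{\psp}{\vspace{0.4cm}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\vcm}{|0\rangle}
\newcommand{\ol}{\overline}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{center}{\Large \bf Classical Freeness of the Basic Representations}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}{\Large \bf of Orthogonal Affine Lie Algebras}\footnote{2020 Mathematics Subject Classification. Primary 17B69, 17B67; Secondary 14E18}\end{center}

\vspace{0.6cm}

\begin{center}{\Large\bf Abstract}\end{center}

{\small We prove that the simple affine vertex algebra of $o(n)$ at level one is classically free for $n\geq 6$. This is E. Feigin's conjecture on the PBW filtration for the basic representations of types $B$ and $D$, and it completes the level one case for the classical Lie algebras. The statement was formerly asserted for all simple Lie algebras, but is now known to fail for $E_8$. We treat the contractions of free fermions as the entries of an independent skew matrix, subject to one quadratic matrix equation. The same method determines the characters of the PBW graded components and proves the classical freeness of a new family of affine vertex superalgebras of orthosymplectic type.}

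\section{Introduction}

A vertex algebra is called {\it classically free} if its associated graded algebra is the coordinate ring of the arc space of its $C_2$-scheme. Van Ekeren and Heluani [EH] introduced the term in their work on chiral homology. For the integrable vacuum modules of affine Lie algebras, the property had been conjectured by E. Feigin [F1], who proved it for $sl(2)$. Linshaw and Song [LS] proved it for $sp(2n)$ at all positive integral levels. Creutzig, Linshaw and Song [CLS] extended this to a range of orthosymplectic superalgebras whose symplectic part has positive integral level. Arakawa and Dai [AD] treated $sl(2)$ at boundary admissible levels.

The level one case of the conjecture was stated in [F2] as a theorem for every simple Lie algebra. However, Song and Zeng [SZ] showed that it is false for $E_8$. The argument of [F2] does not depend on the type, so the other types need a new proof. Kanade [K] gave one for $sl(n)$ by means of combinatorial identities. We know of none for the series $B$ and $D$. There the vertex algebra is the even part of $n$ free fermions. Its classical freeness cannot follow formally from that of the fermions, because $n=1$ gives the Ising model, which is not classically free [EH].

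In this paper, we settle the orthogonal case. Our approach has some resemblance to the method of Xu [X, Section 7] for the orthogonal Lie algebras of matrix differential operators. He passes to infinite matrices, realized by all the quadratic expressions in free fields. The creation operators then commute and form a space of skew matrices, and the vacuum module is identified by comparing characters. We work with correlation functions at finitely many points. All the contractions of the fermions become commuting entries of a skew matrix $Y$, and the orthogonal form enters through a single equation for $Y$. The precise results are as follows.

Our ground field is $\C$. The Hilbert series of a graded space $X$ is written $X(q)$. Let $V=\C^n$ be the space of row vectors with the form $(v,w)=vw^T$, and let $\g=o(n)\cong\Lambda^2V$ be the Lie algebra of skew matrices, with highest root $\theta$. Write $x(k)=x\otimes t^k$. Let $L$ be the irreducible vacuum module of $\hat\g$ at level one, graded by conformal weight. Its {\it PBW filtration} is
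$$F_m=\mbox{Span}\:\{x_1(-k_1)\cdots x_s(-k_s)\vcm\mid s\leq m,\;x_i\in\g,\;k_i>0\}.\eqno(1.1)$$
Set
$${\cal S}=S(\g\otimes t^{-1}\C[t^{-1}]),\qquad x(z)=\sum_{k=0}^\infty x(-k-1)z^k\in{\cal S}[[z]].\eqno(1.2)$$
Let $R\subset S^2\g$ be the irreducible submodule of highest weight $2\theta$. For $n\geq 5$, it is the kernel of the map
$$S^2\g\rightarrow\Lambda^4V\oplus S^2V,\qquad x\cdot x'\mapsto (x\wedge x',\;xx'+x'x).\eqno(1.3)$$
Let $I$ be the ideal of $\cal S$ generated by the coefficients of the series $\sum_ix_i(z)x_i'(z)$ with $\sum_ix_i\cdot x_i'\in R$. The algebra ${\cal S}/I$ is the arc algebra of the $C_2$-algebra $S(\g)/(R)$ of $L$, and it maps onto $\gr L=\bigoplus_mF_m/F_{m-1}$.\psp

{\bf Theorem 1.1}. {\it For $n\geq 6$, the map ${\cal S}/I\rightarrow\gr L$ is an isomorphism. Thus $L$ is classically free.}\psp

Together with [K] and [LS], this proves the level one conjecture for every classical simple Lie algebra.

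For distinct $c_1,...,c_m\in\C$, the tensor product of the adjoint evaluation modules at these points is generated over $\g[t]$ by $e_\theta^{\otimes m}$. Its associated graded module for the filtration by degree in $t$ is the {\it fusion power} $\g^{\ast m}$ of Feigin and Loktev [FeL].\psp

{\bf Theorem 1.2}. {\it For $n\geq 6$, the graded $\g[t]$-module $\g^{\ast m}$ is independent of $c_1,...,c_m$, and}
$$(F_m/F_{m-1})(q)=\frac{q^{m^2}\,\g^{\ast m}(q^{-1})}{(1-q)(1-q^2)\cdots(1-q^m)}.\eqno(1.4)$$

These statements were also asserted for all types in [F2]; see also [KL] on fusion powers. We use no result of those two papers. The next theorem lies outside the scope of both [F2] and [CLS].\psp

{\bf Theorem 1.3}. {\it Let $n\geq 6$ and $n'\geq 1$. The simple affine vertex superalgebra of $osp(n|2n')$ whose level is $1$ on $o(n)$ and $-1/2$ on $sp(2n')$ is classically free.}\psp

We do not settle the conjecture for $o(n)$ at higher levels, nor for the exceptional types.

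In Section 2, we prove an extension property for polynomial functions on pairings; the orthogonal form plays no role there. In Section 3, we impose the equation for $Y$ by a Koszul complex. Theorems 1.1 and 1.2 are proved in Section 4, and Theorem 1.3 in Section 5.

\section{Functions Related to Pairings}

In this section, we study two mutually dual modules over the ring of symmetric polynomials. A computation of leading terms in one of them yields an extension property in the other.

Put
$$\C[z]=\C[z_1,...,z_N],\qquad A_N=\C[z]^{S_N},\qquad\Delta=\prod_{i<j}(z_i-z_j).\eqno(2.1)$$
For a graded $A_N$-module $X$, let $\ol X=X/A_N^+X$, where $A_N^+$ is the ideal of positive degree. The ring $A_{N-s}\otimes A_s$ is free over $A_N$, and the degrees of a basis are counted by the Gaussian coefficient $\qb{N}{s}$.

We shall compare reflexive $A_N$-modules at the primes of height one. The extension $A_N\subset\C[z]$ is unramified at all of these except $(\Delta^2)$. Let $\cal O$ be the localization of the ring of $(12)$-invariant polynomials at the prime generated by $(z_1-z_2)^2$. It is an unramified extension of the local ring of $A_N$ at $(\Delta^2)$. If $T$ is a finite-dimensional $S_N$-module and $T^\pm$ are the eigenspaces of $(12)$, then
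$$(T\otimes\C[z])^{S_N}\otimes_{A_N}{\cal O}=(T^+\otimes{\cal O})\oplus(z_1-z_2)(T^-\otimes{\cal O}).\eqno(2.2)$$

Let $\Omega_N$ be the set of maps $\sigma:\{1,...,2N\}\rightarrow\{1,...,N\}$ all of whose fibers have two elements. The group $S_{2N}\times S_N$ acts on it. For $i\neq j$, an {\it $(i,j)$-class} is a set of six elements of $\Omega_N$ that become equal when the values $i$ and $j$ are identified. Among the $S_N$-equivariant functions $\Omega_N\rightarrow\C[z]$, we define
$$G_N=\{f\mid f\mbox{ is constant modulo }z_i-z_j\mbox{ on each }(i,j)\mbox{-class}\},\eqno(2.3)$$
$$H_N=\{h\mid z_i-z_j\mbox{ divides the sum of }h\mbox{ over each }(i,j)\mbox{-class}\}.\eqno(2.4)$$
Under the group $S_4$ permuting the points over $i$ and $j$, the functions on a class decompose into the irreducible modules $[4],[3,1],[2,2]$. The transposition $(ij)$ acts on them by $1,-1,1$. Hence (2.3) and (2.4) say that the three components vanish on $z_i=z_j$ to the orders at least
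$$(0,1,2)\;\;\mbox{for }G_N,\qquad (2,1,0)\;\;\mbox{for }H_N.\eqno(2.5)$$
Both modules are reflexive, since they are cut out of a free module by conditions at the prime $(\Delta^2)$. The pairing
$$\langle f,h\rangle=\Delta^{-2}\sum_{\sigma\in\Omega_N}f(\sigma)h(\sigma)\in A_N\eqno(2.6)$$
is perfect at the unramified primes by descent, and at $(\Delta^2)$ by (2.2) and (2.5). This gives:\psp

{\bf Lemma 2.1}. {\it The $S_{2N}$-invariant pairing (2.6) identifies each of $G_N$ and $H_N$ with the $A_N$-dual of the other.}\psp

Let $E$ be a vector space of dimension $d\geq 2$, and put $\kappa=\dim S^2E$. The module of coinvariants $H_N(E)=(H_N\otimes E^{\otimes 2N})_{S_{2N}}$ has rank $\kappa^N$. It consists of the $S_N$-invariant elements of $(S^2E)^{\otimes N}\otimes\C[z]$ that vanish when we set $z_1=z_2$ and multiply the first two factors into $S^4E$.

Fix $y\in S^2E$ of rank at least two. For a polynomial $p$ in one variable, define $T_p:H_{N-1}(E)\rightarrow H_N(E)$ by
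$$T_ph=\sum_{i=1}^Np(z_i)\prod_{j\neq i}(z_i-z_j)\;y^{\{i\}}h^{\{i\}^c}.\eqno(2.7)$$
Here $y^J$ has a factor $y$ in each position of $J$, and $h^{J^c}$ is $h$ placed in the remaining positions and variables. The terms with $i=1,2$ vanish at $z_1=z_2$, so $T_ph$ does lie in $H_N(E)$. Iterating, we get
$$T_{p_1}\cdots T_{p_s}h=\sum_{|J|=s}\det(p_a(z_i))_{a\leq s,\,i\in J}\;\Delta_J\prod_{i\in J,\,j\notin J}(z_i-z_j)\;y^Jh^{J^c},\eqno(2.8)$$
where $\Delta_J$ is the Vandermonde product in the variables indexed by $J$. The quotients of the determinants in (2.8) by $\Delta_J$ span $A_s$. Therefore the elements (2.8) span an $A_N$-submodule $H_N^{[s]}$ of $H_N(E)$. Set $Q_N(E)=H_N(E)/H_N^{[1]}$.\psp

{\bf Lemma 2.2}. {\it The $A_N$-modules $H_N(E)$ and $Q_N(E)$ are free. The submodule $H_N^{[1]}$ is the kernel of the projection of $H_N(E)$ to $(S^2E/\C y)^{\otimes N}\otimes\C[z]$. Moreover, (2.8) induces isomorphisms
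$$Q_{N-s}(E)\otimes A_s\rightarrow H_N^{[s]}/H_N^{[s+1]}\eqno(2.9)$$
that raise the degree by $s(N-1)$.}

{\it Proof}. Choose a basis $e_1,...,e_d$ of $E$ such that $y-e_1e_d$ involves only $e_2,...,e_{d-1}$. Call the monomials $e_ae_b$ {\it letters} and their tensor products {\it words}. Give $e_ae_b$ the weight $ab+\gamma_a+\gamma_b$, and give a word the sum of the weights of its letters. We take $\gamma_1=\gamma_d$ large and the other $\gamma_a$ zero, so that the part of $y$ of highest weight is $e_1e_d$. The weights define a finite filtration by $A_N$-submodules, and $\gr H_N(E)$ is spanned by the parts of highest weight.

Two letters $e_ae_b$ and $e_{a'}e_{b'}$, with $a\leq b$ and $a'\leq b'$, are called {\it nested} if $(a-a')(b-b')\leq 0$. Let $H_N^\circ$ be the module of $S_N$-invariant elements in which the coefficient of a word is divisible by $z_i-z_j$ whenever its $i$th and $j$th letters are nested. We claim that
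$$\gr H_N(E)=H_N^\circ.\eqno(2.10)$$

Among the factorizations of a quartic monomial into two letters, the nested one has strictly smallest weight. Consider a word of highest weight in $h\in H_N(E)$ whose first two letters are nested. In the condition on $z_1=z_2$, its coefficient is combined only with that of the word with these two letters interchanged. The two coefficients are equal on $z_1=z_2$ by symmetry, so they vanish there. This proves one inclusion.

Conversely, take a multiset of $N$ letters $e_ae_b$ with $a\leq b$. Sort the first indices as $a_1\leq\cdots\leq a_N$ and the second as $b_1\leq\cdots\leq b_N$. Let $w\in S_N$ be the longest permutation for which the pairs $(a_i,b_{w(i)})$ form the given multiset. Its inversions are exactly the nested pairs. For a polynomial $\Phi(\alpha_1,...,\alpha_N;\beta_1,...,\beta_N)$, put
$$h_\Phi=\sum_{\pi,v\in S_N}\sgn(v)\;\pi\Big(\Phi|_{\alpha_i=\beta_{v(i)}=z_i}\;\bigotimes_{i=1}^Ne_{a_i}e_{b_{v(i)}}\Big).\eqno(2.11)$$
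View this as a function of $z$ and of $N$ vectors $\xi_i\in E^\ast$. If $\Phi$ is a monomial, it is a product $\det(z_i^{k_j}\xi_i(e_{a_j}))\det(z_i^{l_j}\xi_i(e_{b_j}))$, which vanishes when $(z_1,\xi_1)=(z_2,\xi_2)$. So $h_\Phi\in H_N(E)$ for all $\Phi$.

Take $\Phi=p(\alpha)\mathfrak{S}_w(\alpha;\beta)$, where $p$ is arbitrary and $\mathfrak{S}_w$ is the double Schubert polynomial. Under the substitution in (2.11), $\mathfrak{S}_w$ vanishes unless $v\geq w$ in the Bruhat order, and for $v=w$ it becomes the product of the $z_i-z_j$ over the inversions of $w$ (cf. [B]). A transposition that increases the length either decreases $\sum_ia_ib_{v(i)}$ or preserves the multiset of pairs $(a_i,b_{v(i)})$. By the choice of $w$, all the terms with $v>w$ have smaller weight than those with $v=w$. Thus $\gr H_N(E)$ contains the symmetrization of
$$p(z)\prod_{i<j\;\mathrm{nested}}(z_i-z_j)\;\bigotimes_{i=1}^Ne_{a_i}e_{b_{w(i)}}.\eqno(2.12)$$
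These elements span $H_N^\circ$, and (2.10) follows.

The module $H_N^\circ$ is a direct sum indexed by the multisets of letters. The summand with multiplicities $m_1,m_2,...$ is free of rank one over $A_{m_1}\otimes A_{m_2}\otimes\cdots$. Its generator has a factor $(z_i-z_j)^2$ for two equal letters and a factor $z_i-z_j$ for two distinct nested letters. Hence $H_N(E)$ is free.

The letter $e_1e_d$ is nested with every letter. By (2.8) and (2.10), $\gr H_N^{[1]}$ therefore contains every summand in which this letter occurs. So $Q_N(E)$ is generated by $(\kappa-1)^N$ elements. On the other hand, its image in $(S^2E/\C y)^{\otimes N}\otimes\C[z]$ has rank $(\kappa-1)^N$. Consequently $Q_N(E)$ is free and maps injectively to that module.

The maps (2.9) are surjective by definition. Their sources are free, of total rank $\sum_s\binom{N}{s}(\kappa-1)^{N-s}=\kappa^N$. Hence they are injective. The shift of degree is $s(s-1)+s(N-s)$.$\qquad\Box$\psp

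Fix an even integer $r\geq 0$. If $r\leq 2N$, group the last $2N-r$ points into the {\it marked pairs}
$$\{r+1,r+2\},\;\{r+3,r+4\},\;...,\;\{2N-1,2N\}.\eqno(2.13)$$
Let $B$ be the group of permutations of these points that preserve the set of marked pairs. Put $G_{N,r}=G_N^B$ and $H_{N,r}=H_N^B$; they carry an action of $S_r$. For $r>2N$, we take both to be zero. We say that $\sigma$ has a {\it loop} at $i$ if $\sigma^{-1}(i)$ is a marked pair. Let $G_{N,r}^{\leq s}$ consist of the functions in $G_{N,r}$ supported on maps with at most $s$ loops, and put $K_{N,r}=G_{N,r}^{\leq 0}$.

Embed $\Omega_{N-s}$ in $\Omega_N$ by sending the last $s$ marked pairs to $N-s+1,...,N$. Restriction of functions gives an $S_r$-equivariant $A_N$-linear map
$$G_{N,r}^{\leq s}/G_{N,r}^{\leq s-1}\rightarrow K_{N-s,r}\otimes A_s,\eqno(2.14)$$
which is injective by the symmetry under $B\times S_N$. (Both sides vanish if there are fewer than $s$ marked pairs.)\psp

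{\bf Theorem 2.3}. {\it The maps (2.14) are isomorphisms.}

{\it Proof}. Take $E=E'\oplus E''$ with $\dim E'=r$ and $\dim E''\geq 2N+2$, and let $y\in S^2E''$ be nondegenerate. Consider the $O(E'')$-invariants of $E^{\otimes 2N}$ that have weight $(1,...,1)$ for a basis $e_1',...,e_r'$ of $E'$. By the fundamental theorems of invariant theory, they form the permutation module on $S_{2N}/B$, generated by $e_1'\otimes\cdots\otimes e_r'\otimes y\otimes\cdots\otimes y$. So the corresponding part of $H_N(E)$ is $H_{N,r}$. Tensors with the factor $y$ in position $i$ correspond to functions supported on maps with a loop at $i$.

Let $Q_{N,r}$ be the quotient of $H_{N,r}$ by the functions supported on maps with at least one loop. By Lemma 2.2, the modules $H_{N,r}$ and $Q_{N,r}$ are free, and
$$\ol H_{N,r}(q)=\sum_{s=0}^Nq^{s(N-1)}\qb{N}{s}\ol Q_{N-s,r}(q).\eqno(2.15)$$
By Lemma 2.1, their duals are $G_{N,r}$ and $K_{N,r}$, a basis element of degree $e$ being dual to one of degree $N(N-1)-e$. Replacing $q$ by $q^{-1}$ multiplies the Gaussian coefficient by $q^{-s(N-s)}$, and
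$$N(N-1)-s(N-1)-s(N-s)=(N-s)(N-s-1).\eqno(2.16)$$
Thus (2.15) becomes
$$\ol G_{N,r}(q)=\sum_{s=0}^N\qb{N}{s}\ol K_{N-s,r}(q).\eqno(2.17)$$
So the sources and the targets of the injections (2.14) have the same total Hilbert series.$\qquad\Box$

\section{Complexes Related to Skew Matrices}

In this section, we introduce the orthogonal form through a Koszul complex and prove that certain subcomplexes are resolutions of free modules. The passage from the general linear group to the orthogonal group is in the spirit of the Littlewood complexes of [SSW]. We assume $n\geq 6$.

Write $U=\C^{2N}=U_1\oplus\cdots\oplus U_N$ with $\dim U_i=2$. Let $P\subset GL(U)$ be the group of block upper triangular matrices. Let $\p$ be the space of block upper triangular matrices $Z$ whose diagonal blocks are scalars $z_1,...,z_N$, and let $\n\subset\p$ be given by $z=0$. Let $\mathbb{A}$ be the space of triples $(Z,u,Y)$, where $Z\in\p$, $u$ is a $2N\times n$ matrix, and $Y$ is a skew $2N\times 2N$ matrix. An element $g\in P$ sends such a triple to $(gZg^{-1},gu,gYg^T)$. We consider the symmetric matrix
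$$\mu=ZY-YZ^T-uu^T.\eqno(3.1)$$

Let $u_i$ be the $i$th block of $u$, with rows $a_i,b_i\in V$. Let $Y_{ij}$ be the blocks of $Y$, and put
$$\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad Y_{ii}=y_i\epsilon,\qquad x_i=u_i^T\epsilon u_i\in\g.\eqno(3.2)$$
When $Z$ is diagonal, the equation $\mu=0$ reads
$$u_iu_i^T=0,\qquad (z_i-z_j)Y_{ij}=u_iu_j^T\quad(i\neq j).\eqno(3.3)$$
The variables $y_i$ do not occur in (3.3).\psp

{\bf Lemma 3.1}. {\it The $N(2N+1)$ entries of $\mu$, together with $z_1,...,z_N$, form a regular sequence in $\C[\mathbb{A}]$.}

{\it Proof}. These polynomials are homogeneous, so it suffices to show that their zero set has dimension at most
$$\dim\n+2Nn+N(2N-1)-N(2N+1)=2N^2-4N+2Nn.\eqno(3.4)$$
Fix the Jordan type $\lambda_1\geq\lambda_2\geq\cdots$ of $Z\in\n$. Since $Z^N=0$, we have $\lambda_1\leq N$. Put $\nu=\sum_{a<b}\lambda_b$. A nilpotent orbit meets the strictly upper triangular matrices in half of its dimension [S]. So the matrices $Z$ of this type form a set of dimension at most $2N^2-N-\nu$.

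Identify $U$ with $\bigoplus_a\C[t]/(t^{\lambda_a})$, where $t$ acts as $Z$. The kernel of $Z\otimes 1-1\otimes Z$ on the tensor product of the $a$th and $b$th summands has dimension $\min(\lambda_a,\lambda_b)$. For $a=b$, it consists of symmetric tensors. Hence, for fixed $Z$ and $u$, the solutions $Y$ form a set of dimension at most $\nu$. It remains to prove that, for fixed $Z$, the admissible $u$ have codimension at least $3N$.

View $u$ as a collection of vectors $v_a(t)\in V[t]/(t^{\lambda_a})$. If $\mu=0$, then $uu^T$ vanishes in $U\otimes_{\C[t]}U$. In particular,
$$(v_a,v_a)\equiv 0\pmod{t^{\lambda_a}},\qquad (v_a,v_{a+1})\equiv 0\pmod{t^{\lambda_{a+1}}}.\eqno(3.5)$$
Choose coordinates $p_k,q_k$ for $k=0,1,2$ on three orthogonal hyperbolic planes in $V$, and any coordinates on their orthogonal complement. Let $k(a)\in\{1,2\}$ have the parity of $a$. Give all the coefficients of
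$$p_0(v_a),\qquad q_0(v_a),\qquad p_{k(a)}(v_a),\qquad q_{k(a-1)}(v_a)\eqno(3.6)$$
the weights $0,0,-a,a$, respectively, and give all the other variables a very negative weight. The parts of highest weight in (3.5) are
$$p_0(v_a)q_0(v_a)\equiv 0\pmod{t^{\lambda_a}},\qquad p_{k(a)}(v_a)q_{k(a)}(v_{a+1})\equiv 0\pmod{t^{\lambda_{a+1}}}.\eqno(3.7)$$
These congruences involve disjoint sets of variables, and a congruence $p(t)q(t)\equiv 0$ modulo $t^l$ defines a union of subspaces of codimension $l$. So (3.7), and therefore (3.5), has codimension at least $2N+(2N-\lambda_1)\geq 3N$.$\qquad\Box$\psp

Form the Koszul complex $\C[\mathbb{A}]\otimes\Lambda(S^2U^\ast)$ of $\mu$, in nonpositive cohomological degrees. Let $\tilde{\cal C}_N$ be its subcomplex of $P$-semi-invariants of weight $\det$; for functions this means $f(g\,\cdot)=\det(g)f$. Only the terms of total degree $2N$ in $U^\ast$ contribute, where $Z$ is not counted. We grade the complex by
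$$\deg Z=1,\qquad\deg u=1/2,\qquad\deg Y=0,\eqno(3.8)$$
the exterior generators having degree one.

First we describe its terms. The semi-invariants of $\prod_iGL(U_i)$ in $(U^\ast)^{\otimes 2N}$ have a basis of products of $2\times 2$ determinants. As an $S_{2N}\times S_N$-module, their space is the space of functions on $\Omega_N$, twisted by the sign character of $S_{2N}$.\psp

{\bf Lemma 3.2}. {\it Restriction to diagonal $Z$ identifies the $P$-semi-invariants in $\C[\p]\otimes(U^\ast)^{\otimes 2N}$, up to this sign twist, with the functions $\Omega_N\rightarrow\C[z]$ whose components have orders at least $(0,1,2)$ on every hyperplane $z_i=z_j$. The $S_N$-invariant part is $G_N\otimes\sgn$.}

{\it Proof}. If $\Delta\neq 0$, then $Z$ is diagonalized by a unique element of the unipotent radical of $P$. So a semi-invariant $f$ on the diagonal matrices has a unique rational extension, with poles only on the hyperplanes $z_i=z_j$.

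Near a general point of such a hyperplane, $Z$ can be conjugated regularly to a matrix whose only off-diagonal block is an arbitrary block $c$ in position $(i,j)$. The extension is then obtained by applying $1+c/(z_i-z_j)$ to the argument of $f$. After the sign twist, the components $[4],[3,1],[2,2]$ lie in the Schur modules
$$\Lambda^4,\qquad S_{(2,1,1)},\qquad S_{(2,2)}\eqno(3.9)$$
of $(U_i\oplus U_j)^\ast$. For $sl(4)\cong o(6)$, these are the trivial module, the adjoint module and the traceless symmetric square of $\C^6$. Applying $1+c$ to their semi-invariant vectors gives polynomials in $c$ of degrees $0,1,2$. So the stated orders are exactly the conditions for regularity.$\qquad\Box$\psp

In particular, the terms of $\tilde{\cal C}_N$ are finitely generated over $\C[z]$. The group $S_N$ acts on them, and it commutes with the differential by (3.3). Put ${\cal C}_N=\tilde{\cal C}_N^{S_N}$. We call a complex of finitely generated graded $A_N$-modules {\it good} if its only cohomology is $H^0$ and this module is free.\psp

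{\bf Lemma 3.3}. {\it The complex ${\cal C}_N$ is good, and $H^0(\tilde{\cal C}_N)$ is the space of semi-invariants in $\C[\mathbb{A}]/(\mu)$.}

{\it Proof}. The variety $GL(U)\times^P\n$ is the cotangent bundle of $GL(U)/P$. Its structure sheaf has no higher cohomology, by the Grauert--Riemenschneider theorem (cf. [Br]). Hence
$$H^i(P,\C[\n]\otimes W)=0\qquad\mbox{for}\;\;i>0\eqno(3.10)$$
and every rational $GL(U)$-module $W$. Filtering by the powers of the ideal $(z_1,...,z_N)$ gives the same vanishing with $\C[\p]$ in place of $\C[\n]$.

By Lemma 3.1, the Koszul complexes of $\mu$ and of $(\mu,z)$ are finite resolutions, and we have just seen that their terms are acyclic for $P$. So they remain resolutions after taking semi-invariants. The first then becomes $\tilde{\cal C}_N$. The second shows that $z_1,...,z_N$ is a regular sequence on $H^0(\tilde{\cal C}_N)$. This module is therefore free over $\C[z]$, and hence over $A_N$. The direct summand ${\cal C}_N$ is then good.$\qquad\Box$\psp

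We regard the elements of ${\cal C}_N$ as restricted to diagonal $Z$. Each monomial has degree two in every $U_i^\ast$. So if it contains $y_i$, it contains no other variable attached to $U_i$. Let ${\cal C}_N^{\leq s}$ consist of the elements of degree at most $s$ in $y_1,...,y_N$. It is a subcomplex by (3.3). Set
$${\cal K}_N={\cal C}_N^{\leq 0},\qquad D_N=H^0({\cal C}_N),\qquad W_N=H^0({\cal K}_N).\eqno(3.11)$$

{\bf Theorem 3.4}. {\it The complex ${\cal K}_N$ is good. The module $W_N$ is a direct summand of $D_N$, and}
$$\ol D_N(q)=\sum_{m=0}^N\qb{N}{m}\ol W_m(q).\eqno(3.12)$$

{\it Proof}. By Schur--Weyl duality, there are $S_r$-modules $\Sigma_{l,r}$, independent of $N$, such that
$$\C[u]\otimes\Lambda^l(S^2U^\ast)=\bigoplus_r((U^\ast)^{\otimes r}\otimes\Sigma_{l,r})^{S_r}.\eqno(3.13)$$
The polynomials of degree $N-r/2$ in $Y$ form the part of $(U^\ast)^{\otimes(2N-r)}$ on which $B$ acts by the sign character. Lemma 3.2 therefore gives
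$${\cal C}_N^{-l}=\bigoplus_{r\;\mathrm{even}}(G_{N,r}\otimes\sgn\otimes\Sigma_{l,r})^{S_r}.\eqno(3.14)$$
Here a factor $y_i$ corresponds to a loop at $i$. On each summand, taking the coefficient of $y_{N-s+1}\cdots y_N$ is a nonzero multiple of the map (2.14). Taking this coefficient commutes with the differential, again by (3.3). So Theorem 2.3 gives isomorphisms of complexes
$${\cal C}_N^{\leq s}/{\cal C}_N^{\leq s-1}\cong{\cal K}_{N-s}\otimes A_s.\eqno(3.15)$$

We argue by induction on $N$, starting from ${\cal K}_0=\C$. The complexes (3.15) with $s>0$ are good, and hence so is ${\cal C}_N/{\cal K}_N$. The complex ${\cal K}_N$ lies in nonpositive degrees. By Lemma 3.3 and the long exact sequence, it has no negative cohomology, and $W_N$ is the kernel of a surjection of graded free modules. Thus ${\cal K}_N$ is good and $W_N$ is a direct summand. Formula (3.12) now follows from (3.15).$\qquad\Box$\psp

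After inverting $\Delta$, the equations (3.3) eliminate the $Y_{ij}$ with $i\neq j$. The equations $u_iu_i^T=0$ have no effect on semi-invariants, since their entries have degree two in $U_i^\ast$ and transform as $S^2U_i^\ast$. So
$$D_N[\Delta^{-2}]=\Big(\bigotimes_{i=1}^N(\C y_i\oplus\g^\ast)\otimes\C[z,\Delta^{-1}]\Big)^{S_N},\eqno(3.16)$$
where the $i$th copy of $\g^\ast$ consists of the linear forms in $x_i$. In particular, $D_N$ has rank $(1+\dim\g)^N$. Its direct summand $W_N$ consists of the elements that are independent of all the $y_i$.

\section{Vacuum Representation of $\hat o(n)$}

In this section, we place the dual of ${\cal S}/I$ inside the modules $W_m$, and we show that fermionic correlation functions generate $D_N$. A comparison of characters then proves Theorems 1.1 and 1.2.

Let $M_m$ be the graded dual of the part of ${\cal S}/I$ of polynomial degree $m$. Following Feigin and Stoyanovsky [FS], we represent a functional $\varphi$ by $\varphi(x_1(z_1)\cdots x_m(z_m))$. Then
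$$M_m=\{f\in((\g^\ast)^{\otimes m}\otimes\C[z])^{S_m}\mid f|_{z_1=z_2}\mbox{ vanishes on }R\otimes\g^{\otimes(m-2)}\}.\eqno(4.1)$$
The conformal weight is $m$ plus the degree in $z$, in agreement with (3.8).\psp

{\bf Lemma 4.1}. {\it Inside (3.16), we have $M_m\subset W_m$.}

{\it Proof}. Since $W_m$ is free, it is enough to check the inclusion at the primes of height one. Only $(\Delta^2)$ needs attention, so we extend scalars to $\cal O$. By (1.3) and (2.2), the module $M_m\otimes{\cal O}$ is spanned by products of multilinear forms in $x_3,...,x_m$ with functions of the following four kinds:
\begin{enumerate}
\item[(a)] $(z_1-z_2)^2$ times a symmetric bilinear form in $x_1,x_2$;
\item[(b)] $z_1-z_2$ times a skew bilinear form in $x_1,x_2$;
\item[(c)] a coordinate of $x_1\wedge x_2$;
\item[(d)] an entry of $x_1x_2+x_2x_1$.
\end{enumerate}
We must represent each of these, modulo (3.3), by a polynomial without $y_1,y_2$ that satisfies the conditions of Lemma 3.2 for the pair $(1,2)$.

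This is clear for (a). By Cauchy's formula, the forms in (b) and (c) lie in the components $S_{(2,1,1)}$ and $\Lambda^4$ of (3.9), so these cases are clear as well. For (d), equation (3.3) gives
$$x_1x_2+x_2x_1=(z_1-z_2)(\Theta+\Theta^T),\qquad\Theta=u_1^T\epsilon Y_{12}\epsilon u_2.\eqno(4.2)$$
The entries of $\Theta+\Theta^T$ are quadratic in $u$ and symmetric in its two column indices. So they lie in copies of $S^2U^\ast\otimes\Lambda^2U^\ast$, which has no component $S_{(2,2)}$. The single factor $z_1-z_2$ in (4.2) is therefore sufficient.$\qquad\Box$\psp

For $v\in V$, let $\psi_v(z)=\sum_{k\in\mathbb{Z}}\psi_v(-k-1/2)z^k$ be the neutral free fermion, with
$$\psi_v(z)\psi_w(z')=\;:\!\psi_v(z)\psi_w(z')\!:+\frac{(v,w)}{z-z'}.\eqno(4.3)$$
The module $L$ is the even part of the Fock space, the current of $a^Tb-b^Ta\in\g$ being $:\!\psi_a(z)\psi_b(z)\!:$ (cf. [Fr]). For $\varphi$ in the graded dual $L^\ast$, define
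$$\Psi(\varphi)=\varphi\Big(\prod_{i=1}^N(y_i\,+:\!\psi_{a_i}(z_i)\psi_{b_i}(z_i)\!:)\vcm\Big).\eqno(4.4)$$

The space $L^\ast$ is the even part of $\Lambda(V[t])$, where $vt^k$ pairs with $\psi_w(-k-1/2)$ to give $(v,w)$. For $\varphi=v_1t^{k_1}\wedge\cdots\wedge v_rt^{k_r}$, Wick's theorem and (3.3) give
$$\Psi(\varphi)=\pm\,\mathrm{Pf}\begin{pmatrix}Y&X\\-X^T&0\end{pmatrix},\qquad X=(Z^{k_1}uv_1^T,...,Z^{k_r}uv_r^T).\eqno(4.5)$$
The right side is a polynomial $P$-semi-invariant on $\mathbb{A}$, and it is $S_N$-invariant. So $\Psi$ is a degree-preserving map $L^\ast\rightarrow D_N$.\psp

{\bf Lemma 4.2}. {\it The induced map $\ol\Psi:L^\ast\rightarrow\ol D_N$ is surjective.}

{\it Proof}. For $x\in\g$ and $k\geq 0$, put $\xi=x^T$ and define a derivation $\delta$ of $\C[\mathbb{A}]$ by
$$\delta Z=0,\qquad\delta u=Z^ku\xi,\qquad\delta Y=\sum_{a+b=k-1}Z^au\xi u^T(Z^T)^b.\eqno(4.6)$$
It commutes with $P$ and annihilates $\mu$. For diagonal $Z$, it gives
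$$\delta u_i=z_i^ku_i\xi,\qquad\delta y_i=kz_i^{k-1}(a_i\xi,b_i).\eqno(4.7)$$
So $\delta$ acts $A_N$-linearly on $D_N$. On the other hand, $[x(k),\psi_v(z)]=z^k\psi_{v\xi}(z)$. By (4.3), the commutator of $x(k)$ with each factor in (4.4) is given by the same formulas (4.7). Since $x(k)\vcm=0$, we obtain
$$\delta\Psi(\varphi)=\Psi(\varphi\circ x(k)).\eqno(4.8)$$
Hence the annihilator $L'\subset L$ of the kernel of $\ol\Psi$ is a graded $\g[t]$-submodule. Its dimension is the rank of $\ol\Psi$.

Write $\theta=\varepsilon_1+\varepsilon_2$, and let $v_1,v_2\in V$ have the weights $-\varepsilon_1,-\varepsilon_2$. An element of ${\cal C}_N^0$ of weight $-N\theta$ has degree $2N$ in the two columns $uv_1^T$ and $uv_2^T$. So it is a multiple of the product of their $N$ block minors. For every pair $(i,j)$, this product lies in the component $S_{(2,2)}$. By Lemma 3.2, its coefficient is divisible by $\Delta^2$. The functional
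$$\varphi=\bigwedge_{k=0}^{N-1}(v_1t^k\wedge v_2t^k)\eqno(4.9)$$
gives exactly the coefficient $\pm\Delta^2$ in (4.5). Therefore $\ol\Psi(\varphi)\neq 0$.

The subspace of $L$ of weight $N\theta$ and conformal weight $N^2$ is the line dual to (4.9), so it is contained in $L'$. It generates the Demazure module $D(1,N\theta)$ over $\g[t]$. Fourier and Littelmann [FoL] proved that this module is isomorphic to $(\C\oplus\g)^{\otimes N}$ as a $\g$-module. Thus $\dim L'\geq(1+\dim\g)^N=\dim\ol D_N$.$\qquad\Box$\psp

{\it Proof of Theorem 1.1}. Fix a conformal weight $l$, and take $m_0\geq l$ and $N\geq l+m_0$. For $m\leq m_0$, we have
$$\qb{N}{m}\equiv\frac{1}{(1-q)\cdots(1-q^m)}\pmod{q^{l+1}}.\eqno(4.10)$$
The module $W_m$ is free and nonnegatively graded. So the coefficient of $q^l$ in the $m$th term of (3.12) is $\dim(W_m)_l$. All the other terms have nonnegative coefficients. Lemmas 4.1 and 4.2 now yield
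$$\dim L_l\geq\dim(\ol D_N)_l\geq\sum_{m\leq m_0}\dim(W_m)_l\geq\sum_{m\leq m_0}\dim(M_m)_l=\dim({\cal S}/I)_l.\eqno(4.11)$$
Since ${\cal S}/I$ maps onto $\gr L$, equality holds throughout.$\qquad\Box$\psp

{\it Proof of Theorem 1.2}. Equality in (4.11) shows that $M_m=W_m$ for all $m$. Hence
$$(F_m/F_{m-1})(q)=\frac{\ol W_m(q)}{(1-q)\cdots(1-q^m)}.\eqno(4.12)$$

By the proof of Lemma 4.2, the dual of $\ol D_m$ is the cyclic module $D(1,m\theta)$. By Nakayama's lemma, $\mathrm{Hom}_{A_m}(D_m,A_m)$ is generated over $A_m\otimes U(\g[t])$ by the functional $\Delta^{-2}e_\theta^{\otimes m}$. The same holds for its quotient $\mathrm{Hom}_{A_m}(W_m,A_m)$. After multiplying by $\Delta^2$, this quotient becomes
$${\cal R}_m=A_m\,U(\g[t])\,e_\theta^{\otimes m}\subset\g^{\otimes m}\otimes\C[z],\eqno(4.13)$$
where $x(k)$ acts on the $i$th factor as $z_i^k\,\mathrm{ad}\,x$. Thus ${\cal R}_m$ is free of rank $(\dim\g)^m$, and $\ol W_m(q)=q^{m^2}\ol{\cal R}_m(q^{-1})$.

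The Cartan currents act on $e_\theta^{\otimes m}$ by multiples of the power sums, so the factor $A_m$ in (4.13) may be omitted. Evaluation at distinct points $c_1,...,c_m$ maps ${\cal R}_m$ onto $\g^{\otimes m}$, and it takes the filtration by degree onto the fusion filtration. A homogeneous $A_m$-basis goes to a basis adapted to that filtration. Therefore $\g^{\ast m}\cong\ol{\cal R}_m$ for every choice of the points, and (4.12) becomes (1.4).$\qquad\Box$

\section{Vacuum Representation of $\widehat{osp}(n|2n')$}

In this section, we prove Theorem 1.3 by carrying the above constructions over to superspaces.

Let $V=V_0\oplus V_1$ have dimension $n|2n'$ and a nondegenerate even supersymmetric form. All the tensor operations are taken with the sign rule, and $\g=\Lambda^2V$. The fields (4.3) are now $n$ neutral fermions and $n'$ pairs of $\beta\gamma$ fields. Let $L$ be the span of the Fock monomials with an even number of factors. It is simple, being the fixed point subalgebra of an involution of a simple vertex superalgebra. Its currents have level $1$ on $o(n)$ and $-1/2$ on $sp(2n')$.

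We check that the currents generate $L$. The subalgebra $L''$ that they generate contains the even part of the Fock space of $V_0$. Given homogeneous $a,b\in V$, choose $c\in V_0$ orthogonal to both, with $(c,c)=1$. The Virasoro element of $\psi_c$ lies in $L''$. Applying its translation operator and the total derivative $\partial$, we find that $L''$ contains $:\!\psi_c\partial^i\psi_a\!:$ and $:\!\psi_c\partial^j\psi_b\!:$ for all $i,j$. Their zeroth product is $\pm:\!\partial^i\psi_a\partial^j\psi_b\!:$ plus a quadratic expression in $\psi_c$. So $L''$ contains all the quadratic fields, and $L''=L$ by induction on the number of factors. Thus $L$ is the algebra in Theorem 1.3.

Define $R$ as the kernel of (1.3), and define ${\cal S},I,M_m$ as before. By Wick's theorem, the symmetrized normally ordered product of two currents depends only on their image under (1.3). So ${\cal S}/I$ maps onto $\gr L$. If this map is injective, then the $C_2$-algebra is $S(\g)/(R)$ and $L$ is classically free.\psp

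{\it Proof of Theorem 1.3}. The matrix $u$ now has $2n'$ additional odd columns. Filter the Koszul complexes by the powers of the nilpotent ideal generated by the odd entries. The associated graded differentials are those for $V_0$, so the complexes are still resolutions by Lemma 3.1. The rest of Section 3 holds with superspaces $\Sigma_{l,r}$ in (3.13), and Lemma 4.1 has the same proof. To obtain (4.11), it remains to prove Lemma 4.2. That lemma asserts the surjectivity of the map
$$\Xi_V:\Lambda^{\mathrm{even}}(V[t])\oplus\ol{{\cal C}_N^{-1}}\rightarrow\ol{{\cal C}_N^0}\eqno(5.1)$$
given by the Pfaffians (4.5) and the differential.

Fix $N$ and a conformal weight. The source and the target of (5.1) are the values at $V$ of fixed polynomial functors. The map $\Xi_V$ is built from permutations of tensor factors and insertions of the invariant tensor $\omega\in V\otimes V$, which comes from the term $uu^T$ in (3.1). Its coefficients do not depend on $V$, and no contraction occurs. Write the target as $\bigoplus_r(X_r\otimes V^{\otimes r})_{S_r}$, and fix $\eta\in X_r$.

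First take $V$ purely even and of large dimension. By Lemma 4.2 and complete reducibility, the map $v\mapsto\eta\otimes v$ on the traceless tensors $v\in V^{\otimes r}$ has an $O(V)$-equivariant lift $\Gamma$ through $\Xi_V$. Contractions vanish on these tensors. So by the first fundamental theorem, $\Gamma$ is a linear combination of maps that permute factors and insert copies of $\omega$. In large dimension, distinct maps of this kind are linearly independent on traceless tensors, as one sees by evaluating them on a tensor product of independent vectors in an isotropic subspace. Hence
$$\Xi_V\Gamma(v)=\eta\otimes v\eqno(5.2)$$
is a formal identity among permutations and insertions. It therefore holds for all tensors $v$ and for every superspace $V$ as above. So (5.1) is surjective, and (4.11) gives ${\cal S}/I\cong\gr L$.$\qquad\Box$

\vspace{0.6cm}

\noindent{\Large \bf References}

\begin{description}

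\item[{[AD]}] T. Arakawa and X. Dai, Classical freeness of affine vertex algebras of $\mathfrak{sl}_2$ at boundary admissible levels, arXiv:2609.33348.

\item[{[B]}] S. Billey, Kostant polynomials and the cohomology ring for $G/B$, {\it Duke Math. J.} {\bf 96} (1999), 205-224.

\item[{[Br]}] B. Broer, Line bundles on the cotangent bundle of the flag variety, {\it Invent. Math.} {\bf 113} (1993), 1-20.

\item[{[CLS]}] T. Creutzig, A. Linshaw and B. Song, Classical freeness of orthosymplectic affine vertex superalgebras, arXiv:2211.15032.

\item[{[EH]}] J. van Ekeren and R. Heluani, Chiral homology of elliptic curves and the Zhu algebra, {\it Commun. Math. Phys.} {\bf 386} (2021), 495-550.

\item[{[F1]}] E. Feigin, The PBW filtration, {\it Represent. Theory} {\bf 13} (2009), 165-181.

\item[{[F2]}] E. Feigin, The PBW filtration, Demazure modules and toroidal current algebras, {\it SIGMA} {\bf 4} (2008), 070.

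\item[{[FeL]}] B. Feigin and S. Loktev, On generalized Kostka polynomials and quantum Verlinde rule, arXiv:math/9812093.

\item[{[FoL]}] G. Fourier and P. Littelmann, Tensor product structure of affine Demazure modules and limit constructions, {\it Nagoya Math. J.} {\bf 182} (2006), 171-198.

\item[{[Fr]}] I. Frenkel, Two constructions of affine Lie algebra representations and boson-fermion correspondence in quantum field theory, {\it J. Funct. Anal.} {\bf 44} (1981), 259-327.

\item[{[FS]}] B. Feigin and A. Stoyanovsky, Functional models for representations of current algebras and semi-infinite Schubert cells, {\it Funct. Anal. Appl.} {\bf 28} (1994), 55-72.

\item[{[K]}] S. Kanade, Classical freeness of $\widehat{\mathfrak{sl}}_n$ at level 1 via combinatorics, arXiv:2606.19234.

\item[{[KL]}] D. Kus and P. Littelmann, Fusion products and toroidal algebras, {\it Pacific J. Math.} {\bf 278} (2015), 427-445.

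\item[{[LS]}] A. Linshaw and B. Song, Cosets of free field algebras via arc spaces, arXiv:2109.09050.

\item[{[S]}] N. Spaltenstein, On the fixed point set of a unipotent element on the variety of Borel subgroups, {\it Topology} {\bf 16} (1977), 203-204.

\item[{[SSW]}] S. Sam, A. Snowden and J. Weyman, Homology of Littlewood complexes, {\it Selecta Math.} {\bf 19} (2013), 655-698.

\item[{[SZ]}] B. Song and X. Zeng, Zhu's algebra and the $C_2$-algebra of a classically free vertex operator algebra, arXiv:2606.14407.

\item[{[X]}] X. Xu, Representations of centrally-extended Lie algebras over differential operators and vertex algebras, arXiv preprint, November 2004.

\end{description}

\end{document}
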